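\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Ag}{\mathcal A_\infty}
\newcommand{\Ball}{\operatorname{Ball}}
\newcommand{\tr}{\operatorname{tr}}
\newtheorem{theorem}{Theorem}

\title[Schur--Agler realization in infinitely many variables]{A short proof of the Schur--Agler realization theorem in infinitely many variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Knese proved that Schur--Agler functions of infinitely many variables have contractive transfer function realizations. We derive this directly from the definition, by one application of the algebraic Hahn--Banach theorem. The proof uses no normal families, no infinite-dimensional holomorphy, and not even Agler's theorem in finitely many variables, which it reproves. Small changes give the operator-valued theorem of Rastogi and Sahu and answer Knese's question about interpolation in the ball of $c_0$.
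\end{abstract}

\maketitle

\section{Introduction}

Identify $\D^N$ with $\D^N\times\{(0,0,\dots)\}$ and put
\[
\Omega=\Ball(c_{00})=\bigcup_{N\ge1}\D^N .
\]
A function $f:\Omega\to\C$ belongs to the \emph{Schur--Agler class} $\Ag$ if each restriction $f_N=f|_{\D^N}$ is holomorphic and satisfies $\|f_N(T_1,\dots,T_N)\|\le1$ for all commuting Hilbert space operators with $\|T_j\|<1$. Here $f_N(T_1,\dots,T_N)$ is defined by the absolutely convergent Taylor series. We abbreviate it to $f_N(T)$, also when $T$ is an infinite sequence.

\begin{theorem}[Knese {\cite[Theorem 1.5]{K}}]\label{main}
Let $f\in\Ag$.

\textup{(a)} There are a Hilbert space $H=\bigoplus_{j\ge1}H_j$ and a contraction $V=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$ on $\C\oplus H$ such that
\begin{equation}\label{tfr}
f(z)=A+B\Delta(z)(I-D\Delta(z))^{-1}C\qquad(z\in\Omega),
\end{equation}
where $\Delta(z)=\sum_jz_jP_j$ and $P_j$ is the projection of $H$ onto $H_j$.

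\textup{(b)} Let $T=(T_1,T_2,\dots)$ be commuting operators on a Hilbert space with $\sup_j\|T_j\|<1$. Then $\Delta(T)=\sum_jP_j\otimes T_j$ converges strongly, and $f_N(T)$ converges strongly to
\[
f(T):=A\otimes I+(B\otimes I)\Delta(T)\bigl(I-(D\otimes I)\Delta(T)\bigr)^{-1}(C\otimes I).
\]
In particular, $\|f(T)\|\le1$.
\end{theorem}

The statement in \cite{K} has contractions with ``$\sup_j\|T_j\|<\infty$''. This is a misprint for $\sup_j\|T_j\|<1$, which is what the proof there assumes. The literal statement is false (\S\ref{remarks}).

\subsection*{Previous proofs}
In finitely many variables the theorem is due to Agler \cite{A}. He used cone separation to obtain a decomposition
\[
1-f_N(z)\overline{f_N(w)}=\sum_{j=1}^N(1-z_j\bar w_j)K^N_j(z,w)
\]
with positive semidefinite kernels $K_j^N$. Other proofs are due to Lata, Mittal and Paulsen \cite{LMP} and to Hartz and Wang \cite{HW}.

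Knese starts from Agler's decompositions and lets $N\to\infty$. His proof
\begin{enumerate}
\item[(i)] extends $f$ to $\Ball(c_0)$ by Hilbert's criterion \cite[Theorem 2.21]{DGMS};
\item[(ii)] bounds the $K_j^N$ by an infinite product of Szeg\H{o} kernels, on an auxiliary polydisk with square summable radii;
\item[(iii)] extracts limits by Montel's theorem on $\Ball(c_0)$ \cite[Theorem 2.17]{DGMS} and a diagonal argument;
\item[(iv)] shows by a tail estimate that the kernel lost in the limit is positive;
\item[(v)] obtains $V$ by a lurking isometry argument.
\end{enumerate}
Rastogi and Sahu \cite[Theorem 3.1]{RS} extended part (a) to operator-valued functions by the same route, after proving an operator-valued Montel theorem. These are the only proofs I know. The earlier theorem of Dritschel and McCullough \cite{DM} concerns a larger class on the infinite polydisk and a more general kind of realization; see \cite[Remark 1.6]{K}.

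\subsection*{What is new}
The contribution is the proof in \S\ref{proof}. It removes both Agler's theorem and steps (i)--(iv). Beyond basic facts about Hilbert spaces and Taylor series, it uses only the Hahn--Banach theorem, in this form: \emph{if $p$ is a real-valued sublinear function on a real vector space, then there is a linear functional $L\le p$.}

There are two ideas. First, we use Hahn--Banach to construct the inner products of all the $H_j$ at once, instead of using it to separate a point from a cone. So there is no cone to prove closed, and there are no partial solutions to patch together. Second, a contraction requires only an inequality. Any finite subset of $\Omega$ involves only finitely many coordinates, and the remaining coordinates contribute positive terms that can be dropped. So there is no tail to estimate.

The individual tools are classical. Step~1 below is Agler's correspondence between kernels and diagonalizable tuples (see \cite{AM}); a perturbation by $\varepsilon I$ is also used in \cite{HW}. Step~2 adapts the usual proof of M.~Riesz's extension theorem. Step~3 ends with the standard lurking isometry argument, as in \cite{A,K}. Pick conditions are viewed as comparisons between maps of the form $M\mapsto M-ZMZ^*$ in \cite{MS,PT}.

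Section~\ref{extra} contains by-products and is not needed for Theorem~\ref{main}.

\section{Proof of Theorem \ref{main}}\label{proof}

Let $E$ be the space of finitely supported functions $a:\Omega\to\C$, viewed as column vectors, with standard basis $(e_z)_{z\in\Omega}$. Let $W$ be the real vector space of Hermitian $\Omega\times\Omega$ matrices with finitely many nonzero entries, ordered by positive semidefiniteness. Define diagonal matrices by $Z_je_z=z_je_z$ and $Fe_z=f(z)e_z$. For $M\in W$ let
\[
\varphi(M)=\text{the sum of all entries of }M-FMF^* .
\]
This is a real linear functional on $W$.

\subsection*{Step 1: the hypothesis}
\emph{If $M\in W$ and $M-Z_jMZ_j^*\ge0$ for all $j$, then $\varphi(M)\ge0$.}

Choose $N$ and a finite set $Y\subset\D^N$ such that $M$ is supported on $Y\times Y$, and restrict all matrices to $Y$. Then $Z_{N+1}=0$, so $M\ge0$. For $\varepsilon>0$ put $R=(M+\varepsilon I)^{1/2}$. The matrix
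\[
R^2-Z_jR^2Z_j^*\ \ge\ \varepsilon(I-Z_jZ_j^*)
\]
is positive definite, so the commuting matrices $T_j=R^{-1}Z_jR$ have norm less than $1$. Hence $f_N(T)=R^{-1}FR$ is a contraction, that is, $R^2-FR^2F^*\ge0$. Letting $\varepsilon\to0$ gives $M-FMF^*\ge0$, and so $\varphi(M)\ge0$.

\subsection*{Step 2: Hahn--Banach}
Consider the real vector space of sequences $G=(G_1,G_2,\dots)$ in $W$ with finitely many nonzero terms. Say that $M\in W$ \emph{dominates} $G$ if
\[
G_j\le M-Z_jMZ_j^*\quad\text{for all }j\ge1,
\]
and put
\[
p(G)=\inf\{\varphi(M):M\text{ dominates }G\}.
\]

Every $G$ is dominated by some $M$. Indeed, let $Y$ be a finite set with all $G_j$ supported on $Y\times Y$, let $I_Y$ be the diagonal projection onto $\C^Y$, and let $r=\max_{z\in Y}\|z\|_\infty<1$. For large $t$, the matrix $M=tI_Y$ satisfies $M-Z_jMZ_j^*\ge t(1-r^2)I_Y\ge G_j$ for all $j$.

Next fix $M'$ dominating $-G$. If $M$ dominates $G$, then $M+M'$ dominates $0$, so $\varphi(M)\ge-\varphi(M')$ by Step~1. Thus $p(G)$ is finite. Domination is preserved by sums and positive multiples, so $p$ is sublinear.

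Choose a linear functional $L\le p$. It has the form $L(G)=\sum_jL_j(G_j)$ with linear functionals $L_j$ on $W$, and
\begin{equation}\label{HB}
\sum_jL_j(G_j)\le\varphi(M)\qquad\text{whenever $M$ dominates $G$.}
\end{equation}
Taking $M=0$ and a sequence with a single nonzero term $G_j\le0$ shows that each $L_j$ is nonnegative on positive semidefinite matrices.

\subsection*{Step 3: the realization}
Extend $L_j$ complex linearly to $W+iW$. Then $\langle a,b\rangle_j=L_j(ab^*)$ is a semi-inner product on $E$. Dividing by null vectors and completing, we get a Hilbert space $H_j$ and a linear map $q_j:E\to H_j$ with $\|q_ja\|^2=L_j(aa^*)$. Put $H=\bigoplus_jH_j$.

Let $a\in E$ be supported in $\D^N$ and let $n\ge N$. The matrix $M=aa^*$ dominates
\[
(M-Z_1MZ_1^*,\ \dots,\ M-Z_nMZ_n^*,\ 0,\ 0,\ \dots),
\]
because $M-Z_jMZ_j^*=M\ge0$ for $j>N$. So \eqref{HB} gives
\begin{equation}\label{key}
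\Bigl|\sum_za(z)f(z)\Bigr|^2+\sum_{j=1}^n\|q_ja\|^2\ \le\ \Bigl|\sum_za(z)\Bigr|^2+\sum_{j=1}^n\|q_jZ_ja\|^2 .
\end{equation}
The right side does not depend on $n\ge N$. Taking $a=e_z$, we see that $u(z):=(q_je_z)_{j\ge1}$ belongs to $H$. For general $a$, letting $n\to\infty$ gives
\[
\Bigl\|\sum_za(z)\binom{f(z)}{u(z)}\Bigr\|\ \le\ \Bigl\|\sum_za(z)\binom{1}{\Delta(z)u(z)}\Bigr\| .
\]
Therefore
\begin{equation}\label{V}
V\binom{1}{\Delta(z)u(z)}=\binom{f(z)}{u(z)}\qquad(z\in\Omega)
\end{equation}
defines a linear contraction on a subspace of $\C\oplus H$. Extend it by continuity to the closure, and by zero on the orthogonal complement. In block form, \eqref{V} reads
\[
A+B\Delta(z)u(z)=f(z),\qquad C+D\Delta(z)u(z)=u(z).
\]
Since $\|D\Delta(z)\|<1$, the second equation gives $u(z)=(I-D\Delta(z))^{-1}C$. The first is then \eqref{tfr}. This proves (a).

\subsection*{Step 4: operators}
Let $r=\sup_j\|T_j\|<1$. The block diagonal operators $\Delta_N=\sum_{j\le N}P_j\otimes T_j$ have norm at most $r$ and converge strongly to $\Delta(T)=\bigoplus_jI_{H_j}\otimes T_j$. By \eqref{tfr},
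\[
f_N(z)=A+\sum_{k\ge0}B\Delta(z)(D\Delta(z))^kC\qquad(z\in\D^N).
\]
The $k$th summand is a homogeneous polynomial of degree $k+1$, so this is the Taylor series of $f_N$ grouped by degree. Substituting the commuting operators $T_1,\dots,T_N$ gives
\begin{equation}\label{series}
f_N(T)=A\otimes I+\sum_{k\ge0}(B\otimes I)\Delta_N\bigl((D\otimes I)\Delta_N\bigr)^k(C\otimes I).
\end{equation}
Multiplication is strongly continuous on bounded sets, so the $k$th summand converges strongly to the same expression with $\Delta(T)$ in place of $\Delta_N$. Its norm is at most $r^{k+1}$ for every $N$, so we may pass to the limit term by term. The result is the Neumann series for $f(T)$. As a strong limit of contractions, $f(T)$ is a contraction. This proves (b). \qed

\section{By-products}\label{extra}

\subsection{Remarks on the statement}\label{remarks}

\emph{Extension and Agler decomposition.} As in \cite{K}, formula \eqref{tfr} extends $f$ holomorphically to $\Ball(\ell^\infty)$. By (b) with scalar $T$, the extension is $\lim_Nf_N$, so it does not depend on $V$ and is bounded by $1$. On this ball put $u(z)=(I-D\Delta(z))^{-1}C$ and $x(z)=1\oplus\Delta(z)u(z)$. Then \eqref{V} still holds, and taking inner products gives the absolutely convergent expansion
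\[
1-f(z)\overline{f(w)}=\langle(I-V^*V)x(z),x(w)\rangle+\sum_{j\ge1}(1-z_j\bar w_j)\langle P_ju(z),u(w)\rangle .
\]
The first kernel on the right stays positive semidefinite when divided by $1-z_1\bar w_1$. It can therefore be absorbed into the term $j=1$, which gives an Agler decomposition on $\Ball(\ell^\infty)$.

\smallskip
\emph{Finitely many variables.} A Schur--Agler function on $\D^d$ may be regarded as an element of $\Ag$ that depends only on $z_1,\dots,z_d$. Compressing $V$ to $\C\oplus H_1\oplus\dots\oplus H_d$ does not change $B\Delta(z)(D\Delta(z))^kC$ for $z\in\D^d$. So \S\ref{proof} also proves Agler's realization theorem, in its contractive form.

\smallskip
\emph{The condition $\sup_j\|T_j\|<1$ cannot be dropped.} Choose $a_j\in(0,1)$ with $c=\prod_ja_j>0$, and let
\[
f(z)=\prod_{j\ge1}\frac{a_j-z_j}{1-a_jz_j}\qquad(z\in\Omega).
\]
Each factor maps strict contractions to contractions, so $f\in\Ag$. At the scalar $T_j=2a_j/(1+a_j^2)\in(0,1)$ the $j$th factor equals $-a_j$. Hence $f_N(T)=(-1)^Nc$, which diverges.

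\subsection{Operator-valued functions}
Let $\mathcal E,\mathcal E_*$ be Hilbert spaces. Define the Schur--Agler class of functions $f:\Omega\to\mathcal B(\mathcal E,\mathcal E_*)$ as before, with $f_N(z)=\sum_\alpha c_\alpha z^\alpha$ and $f_N(T)=\sum_\alpha c_\alpha\otimes T^\alpha$. Part (a) of the next result is the realization theorem of \cite{RS}, where the spaces are assumed separable.

\begin{theorem}
Theorem~\ref{main} holds for such $f$, with a contraction $V:\mathcal E\oplus H\to\mathcal E_*\oplus H$.
\end{theorem}

\begin{proof}
Let $E\subset\ell^2(\Omega)\otimes\mathcal E$ consist of the finitely supported functions $a:\Omega\to\mathcal E$, and let $W$ be the real span of the operators $aa^*$, $a\in E$. Let $Z_j$ be multiplication by $z_j$, and put
\[
\sigma a=\sum_za(z),\qquad \tau a=\sum_zf(z)a(z).
\]
Any finitely many elements of $W$ are supported on a common finite-dimensional subspace $E_0=\C^Y\otimes\mathcal E_0$, with $Y\subset\D^N$ for some $N$. Such a subspace reduces every $Z_j$. Restricting $\sigma$ and $\tau$ to it, define
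\[
\varphi(M)=\tr(\sigma M\sigma^*)-\tr(\tau M\tau^*).
\]
This is linear in $M$ and satisfies $\varphi(aa^*)=\|\sigma a\|^2-\|\tau a\|^2$, so it does not depend on $E_0$.

In Step~1, define $R$ and $T_j$ on $E_0$ as before. Since $\tau=\sum_\alpha c_\alpha\sigma Z^\alpha$ on $E_0$, we have $\tau R=\sum_\alpha c_\alpha(\sigma R)T^\alpha$. On Hilbert--Schmidt operators $S:E_0\to\mathcal E$, the map $S\mapsto\sum_\alpha c_\alpha ST^\alpha$ is $f_N(T_1^{t},\dots,T_N^{t})$. It is a contraction, because the transposes $T_j^t$ are commuting strict contractions. Thus $\|\tau R\|_2\le\|\sigma R\|_2$, that is, $\varphi(R^2)\ge0$. Let $\varepsilon\to0$.

In Step~2, replace $I_Y$ by the projection onto $E_0$. In Step~3, inequality \eqref{key} holds with $\|\tau a\|^2$ and $\|\sigma a\|^2$ as the first terms on its two sides. With $u(z)\xi=(q_j(e_z\otimes\xi))_j$ for $\xi\in\mathcal E$, it yields a contraction
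\[
V:\ \xi\oplus\Delta(z)u(z)\xi\ \longmapsto\ f(z)\xi\oplus u(z)\xi .
\]
The rest of the proof is unchanged.
\end{proof}

\subsection{Interpolation in the ball of $c_0$}
Knese proved the next theorem for square summable nodes \cite[Theorem 1.7]{K}, and asked whether it holds for nodes in $\Ball(c_0)$ \cite[Remark 1.8]{K}. Functions in $\Ag$ are extended to $\Ball(\ell^\infty)$ as in \S\ref{remarks}.

\begin{theorem}
Let $X\subset\Ball(c_0)$ be finite and let $f:X\to\C$. The following are equivalent.
\begin{enumerate}
\item[(i)] $f=g|_X$ for some $g\in\Ag$.
\item[(ii)] $\|f(T)\|\le1$ for every sequence $T$ of simultaneously diagonalizable contractive matrices whose joint eigenvalues lie in $X$ and whose joint eigenspaces are one-dimensional. Here $f(T)$ is defined by diagonalization.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (i) and let $T$ be as in (ii). For $0<\rho<1$, the matrix $g_N(\rho T)$ is a contraction, and it acts as $g_N(\rho z)$ on the joint eigenspace for $z$. Letting $N\to\infty$ and then $\rho\to1$ gives (ii).

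Assume (ii), and repeat \S\ref{proof} with $X$ in place of $\Omega$ and of $Y$. Now $Z_j\to0$ in norm. In Step~1 this again gives $M\ge0$, and (ii) applies to $T_j=R^{-1}Z_jR$. Step~2 is unchanged.

In Step~3, fix $a\in E$ and $\varepsilon>0$, and take $M=aa^*+\varepsilon I$. Then $M-Z_jMZ_j^*\ge aa^*-Z_jaa^*Z_j^*$ for all $j$, and $M-Z_jMZ_j^*\ge0$ for all large $j$. So for all large $n$, \eqref{HB} gives
\[
\sum_{j=1}^n\bigl(\|q_ja\|^2-\|q_jZ_ja\|^2\bigr)\le\varphi(aa^*)+\varepsilon\varphi(I).
\]
For $a=e_z$ the left side is at least $(1-\|z\|_\infty^2)\sum_{j\le n}\|q_je_z\|^2$, so $u(z)\in H$. Hence $\sum_j\|q_ja\|^2$ and $\sum_j\|q_jZ_ja\|^2$ converge for every $a$. Letting $n\to\infty$ and then $\varepsilon\to0$ gives \eqref{key} with $n=\infty$. As before, we obtain a contraction $V$ whose transfer function $g$, the right side of \eqref{tfr}, equals $f$ on $X$.

It remains to check that $g|_\Omega\in\Ag$; Step~4 then shows that $g$ is its extension. Let $T_1,\dots,T_N$ be commuting strict contractions, let $x$ be a vector, and put $y=(I-(D\otimes I)\Delta_N)^{-1}(C\otimes I)x$. Formula \eqref{series} holds for any transfer function, and it shows that the contraction $V\otimes I$ maps $x\oplus\Delta_Ny$ to $g_N(T)x\oplus y$. Since $\|\Delta_Ny\|\le\|y\|$, we get $\|g_N(T)x\|\le\|x\|$.
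\end{proof}

\begin{thebibliography}{10}

\bibitem{A} J. Agler, \emph{On the representation of certain holomorphic functions defined on a polydisc}, Oper. Theory Adv. Appl. 48, Birkh\"auser, Basel, 1990, 47--66.

\bibitem{AM} J. Agler and J. E. McCarthy, \emph{Pick Interpolation and Hilbert Function Spaces}, Grad. Stud. Math. 44, Amer. Math. Soc., 2002.

\bibitem{DGMS} A. Defant, D. Garc\'ia, M. Maestre and P. Sevilla-Peris, \emph{Dirichlet Series and Holomorphic Functions in High Dimensions}, Cambridge Univ. Press, 2019.

\bibitem{DM} M. A. Dritschel and S. McCullough, \emph{Test functions, kernels, realizations and interpolation}, arXiv:math/0612608.

\bibitem{HW} M. Hartz and Y. Wang, \emph{On the Schur--Agler norm}, arXiv:2602.14047.

\bibitem{K} G. Knese, \emph{The Schur--Agler class in infinitely many variables}, Canad. Math. Bull. (2026). Numbering and quotations refer to the preprint, arXiv:2502.04629.

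\bibitem{LMP} S. Lata, M. Mittal and V. I. Paulsen, \emph{An operator algebraic proof of Agler's factorization theorem}, arXiv:0806.2640.

\bibitem{MS} P. S. Muhly and B. Solel, \emph{Absolute continuity, interpolation and the Lyapunov order}, arXiv:1107.0552.

\bibitem{PT} J. E. Pascoe and R. Tully-Doyle, \emph{Induced Stinespring factorization and the Wittstock support theorem}, arXiv:2204.02963.

\bibitem{RS} S. Rastogi and C. K. Sahu, \emph{The operator-valued Schur--Agler class in infinitely many variables}, arXiv:2610.18266.

\end{thebibliography}

\end{document}
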